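\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\rs}[1]{\mathcal{#1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\cg}{\operatorname{cg}}
\newcommand{\Int}[2]{I[#1,#2]}

\title{Finite congruence lattices in congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ab A$ be a possibly infinite algebra in a congruence modular variety. We prove that if the congruence lattice of $\ab A$ is finite, then there is a finite expanded loop with the same congruence lattice and the same commutator operation. It follows that one can decide whether a finite lattice is the congruence lattice of an algebra in a congruence modular variety, compute all commutator operations that such algebras induce on it, and decide whether it forces abelianity.
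\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We ask which finite lattices are congruence lattices of algebras in congruence modular varieties, and which commutator operations these algebras induce on them. As in \cite{Ai18}, $D$ is the class of all algebras, finite or infinite, that generate a congruence modular variety, and $L(D)$ is the class of lattices isomorphic to their congruence lattices. A lattice $\LL$ \emph{forces} a property in a class $K$ if all members of $K$ with congruence lattice isomorphic to $\LL$ have this property.

E.\ Aichinger \cite{Ai18} characterized the finite lattices that force solvability or supernilpotency in $D$, and those that force nilpotency in finite expanded groups. These characterizations apply to lattices that are already known to be congruence lattices, and the case of abelianity was left open \cite[Problem~8.2]{Ai18}. The upper bounds on binary commutators behind them come from the laws of commutator lattices \cite{Cz08}. These laws do not determine which operations actually arise from algebras.

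\begin{de}
A binary operation $*$ on a lattice $\LL$ is \emph{realized} by the algebra $\ab A$ if $(\LL,\vee,\wedge,*)\cong(\Con(\ab A),\vee,\wedge,[.,.]_{\ab A})$.
\end{de}

For arbitrary algebras, every finite lattice is a congruence lattice \cite{GS63}. Whether the algebra can be chosen finite is the finite lattice representation problem \cite{PP80}. The recent preprints \cite{Op26a,Op26b} give a negative answer and show that representability by a finite algebra is undecidable. We prove that inside $D$, both questions have the opposite answer, even when the commutator is prescribed. An \emph{expanded loop} is an algebra that has the operations of a loop among its fundamental operations. Such an algebra has a Mal'cev term and therefore lies in $D$.

\begin{thm}\label{thm:fin}
Let $\ab A$ be an algebra in a congruence modular variety such that $\Con(\ab A)$ is finite. Then there is a finite expanded loop $\ab B$ of finite type with
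\[
(\Con(\ab A),\vee,\wedge,[.,.]_{\ab A})\cong(\Con(\ab B),\vee,\wedge,[.,.]_{\ab B}).
\]
The loop reduct of $\ab B$ can be chosen to be a direct product of nilpotent loops of prime power order.
\end{thm}

\begin{thm}\label{thm:dec}
There is an algorithm that takes a finite lattice $\LL$ and lists all binary operations on $\LL$ that are realized by algebras in $D$. In particular, it is decidable whether $\LL$ lies in $L(D)$, and whether $\LL$ forces abelianity in $D$.
\end{thm}

For questions of forcing, we also obtain an explicit bound.

\begin{thm}\label{thm:bound}
Let $\LL$ be a finite lattice of height $h$, and let $K$ be the class of expanded loops with at most $|\LL|^{h^2}$ elements.
\begin{enumerate}
\item $\LL$ lies in $L(D)$ if and only if it is isomorphic to the congruence lattice of a member of $K$.
\item $\LL$ forces abelianity in $D$ if and only if it forces abelianity in $K$. The same holds for nilpotency of class at most $k$ and for solvability of length at most $k$, for every $k\ge 1$.
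\end{enumerate}
\end{thm}

This answers \cite[Problem~8.2]{Ai18} for finite lattices, in the form of a finite test rather than a condition on projective intervals. For lattices of finite height, Theorem~\ref{thm:height} reduces that problem to expanded loops.

Finite representations were known for distributive lattices, each of which is the lattice of normal subgroups of a finite group if it is finite \cite{Si77}. For a \emph{finite} algebra, tame congruence theory describes each prime interval on a minimal set \cite{HM88}, and such sets can be reassembled into a product \cite{Ke01}. We follow this plan, but an infinite algebra need not have minimal sets. Sections~\ref{sec:models} and~\ref{sec:local} provide a substitute, using the existentially closed structures of positive model theory \cite{BP07}. In Section~\ref{sec:size} we show that, for a finite lattice, each of these substitutes is finite or a copy of $\Q$, and Section~\ref{sec:zero} removes the copies of $\Q$. The three theorems are then proved in Section~\ref{sec:proofs}.

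\section{Preliminaries on commutators}\label{sec:prel}

We write $x\,\theta\,y$ or $x\equiv_\theta y$ for $(x,y)\in\theta$, and apply this notation to tuples componentwise. A prime interval $\Int\alpha\beta$, written $\alpha\prec\beta$, is \emph{abelian} if $[\beta,\beta]\le\alpha$. Its \emph{centralizer} $(\alpha:\beta)$ is the largest $\gamma$ with $[\gamma,\beta]\le\alpha$. We write $\Int\alpha\beta\nearrow\Int\gamma\delta$ if $\alpha=\beta\wedge\gamma$ and $\delta=\beta\vee\gamma$; the equivalence generated by $\nearrow$ is \emph{projectivity}. In a modular lattice, an interval projective to a prime interval is prime.

For $\gamma,\delta\in\Con(\ab A)$, we view $\gamma$ as a subalgebra of $\ab A^2$ and let $\Delta_{\gamma,\delta}$ be its congruence generated by all $((x,x),(z,z))$ with $x\,\delta\,z$. We regard $\Delta_{\gamma,\delta}$ as a set of quadruples. It contains $(x,y,x,y)$ for $x\,\gamma\,y$ and $(x,x,z,z)$ for $x\,\delta\,z$, and each member $(x,y,z,w)$ satisfies $x\,\gamma\,y$, $z\,\gamma\,w$, $x\,\delta\,z$ and $y\,\delta\,w$.

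\begin{lem}\label{lem:cm}
Let $\ab A\in D$ and $\gamma,\delta,\theta\in\Con(\ab A)$.
\begin{enumerate}
\item The commutator is symmetric, distributes over joins, and lies below the meet. We have $[\gamma,\delta]\le\theta$ if and only if the \emph{term condition} holds: for all polynomials $t$ and all $\ab x\,\gamma\,\ab y$ and $\ab u\,\delta\,\ab v$, $t(\ab x,\ab u)\equiv_\theta t(\ab x,\ab v)$ implies $t(\ab y,\ab u)\equiv_\theta t(\ab y,\ab v)$.
\item If $\ab P\in D$ and $f:\ab P\to\ab A$ is a surjective homomorphism, then $f^{-1}([\gamma,\delta])=[f^{-1}(\gamma),f^{-1}(\delta)]\vee\ker f$.
\item Projective prime intervals have the same centralizer, and if one of them is abelian, so is the other.
\item There is a term $d$ such that, in all algebras of the variety generated by $\ab A$, $d(x,x,y)=y$, and $d(x,y,y)\equiv_{[\lambda,\lambda]}x$ for every congruence $\lambda$ containing $(x,y)$.
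\item $(x,y)\in[\gamma,\delta]$ if and only if $(x,y,y,y)\in\Delta_{\gamma,\delta}$, if and only if $(z,x,z,y)\in\Delta_{\gamma,\delta}$ for some $z$.
\end{enumerate}
\end{lem}

These are Propositions~4.2--4.4 and Theorems~4.9 and~5.5 of \cite{FM87}, and \cite[Lemma~3.4]{Ai18}. By (5) and transitivity, any four elements of one $[\gamma,\delta]$-class form a member of $\Delta_{\gamma,\delta}$.

Given a Mal'cev operation $m$ and equivalence relations $\gamma,\delta,\varepsilon$, we put
\[
R(\gamma,\delta,\varepsilon):=\{(x,y,z,w)\mid y\,\gamma\,x\,\delta\,z,\ w\equiv_\varepsilon m(y,x,z)\}.
\]
A binary operation $t$ is a \emph{witness} for $(u,v,u',v';c,c')$ if
\[
t(u,u')=t(v,u')=t(u,v')=c\quad\text{and}\quad t(v,v')=c'.
\]

\begin{lem}\label{lem:malcev}
Let $\ab U$ be an algebra with a Mal'cev term $m$, let $o\in U$, and let $\gamma,\delta,\varepsilon\in\Con(\ab U)$.
\begin{enumerate}
\item Congruences permute, and $\Cg(u,v)$ consists of the pairs $(f(u),f(v))$ with $f$ a unary polynomial.
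\item If $f$ is a polynomial and $\ab x\,\gamma\,\ab y\,\delta\,\ab z$, then $m(f(\ab x),f(\ab y),f(\ab z))\equiv f(m(\ab x,\ab y,\ab z))$ modulo $[\gamma,\delta]$.
\item If $[\gamma,\gamma]\le\varepsilon\le\gamma$, then $(o/\gamma)/\varepsilon$ is an abelian group under $x+y:=m(x,o,y)$. On this group, $m(x,y,z)=x-y+z$, and unary polynomials fixing $o$ act as endomorphisms.
\item If $\ab U$ is nilpotent, then $m(x,o,y)$ is a loop multiplication whose divisions are polynomials.
\item If $R(\gamma,\delta,\varepsilon)$ is a subuniverse of $\ab U^4$, then $[\gamma,\delta]\le\varepsilon$.
\item If a polynomial is a witness for $(u,v,u',v';c,c')$, then $(c,c')\in[\Cg(u,v),\Cg(u',v')]$.
\end{enumerate}
\end{lem}

\emph{Proof:} Item (1) is classical. For (3) and (4), see \cite[Chapter~5, Lemma~7.3, Corollary~7.4]{FM87}. For (2), regard the two sides as polynomials $p,q$ in $\ab x$ and $\ab z$. They agree when $\ab x=\ab y$ or $\ab z=\ab y$. Now apply the term condition to $m(p,q,c)$, where the constant $c$ is the given value of $q$. For (5), the relation contains all $(x,y,x,y)$ with $x\,\gamma\,y$ and all $(u,u,v,v)$ with $u\,\delta\,v$. Hence it contains the quadruple $(t(\ab x,\ab u),t(\ab y,\ab u),t(\ab x,\ab v),t(\ab y,\ab v))$ from the term condition. If its first and third entries are $\varepsilon$-related, so are the other two. Item (6) is an instance of the term condition. \qed

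\section{Models of a congruence lattice}\label{sec:models}

In Sections~\ref{sec:models} to~\ref{sec:zero}, we fix $\ab A\in D$ such that $\LL:=\Con(\ab A)$ has finite height. Let $\rs A$ be the relational structure on $A$ whose relations are all $\theta\in\LL$ and all $\Delta_{\gamma,\delta}$. Every structure $\rs U$ below has this signature, and we denote its relations by $\theta^U$ and $\Delta^U_{\gamma,\delta}$. A \emph{polymorphism} of $\rs U$ is a homomorphism $\rs U^n\to\rs U$. A \emph{pp-formula} is built from atomic formulas, including equalities, by conjunction and existential quantification.

A pp-formula $\varphi(x_1,\dots,x_n)$ defines in $\rs A$ a subalgebra $\ab P$ of $\ab A^n$ that contains every constant tuple $\hat c=(c,\dots,c)$. For $\theta\in\LL$, let
\[
\theta_i:=\{(g,h)\in P^2\mid g_i\,\theta\,h_i\}.
\]
By Lemma~\ref{lem:cm}(2), $\theta\mapsto\theta_i$ is an isomorphism from $\LL$ onto the interval above $0_i$ in $\Con(\ab P)$, and it preserves centralizers and abelianity of prime intervals. We define $\vartheta(\varphi)\in\LL$ by
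\[
\vartheta(\varphi)_n=(0_1\wedge\dots\wedge0_{n-1})\vee0_n .
\]
Thus $\vartheta(\varphi)$ is generated by the pairs $(y,y')$ such that $\varphi(\ab x,y)$ and $\varphi(\ab x,y')$ hold in $\rs A$ for some $\ab x$. Lemma~\ref{lem:cm}(5) gives $\vartheta(\Delta_{\gamma,\delta})=[\gamma,\delta]$.

\begin{de}
A nonempty structure $\rs U$ is a \emph{model} if the following hold.
\begin{itemize}
\item[(M1)] Every implication between pp-formulas that is valid in $\rs A$ is valid in $\rs U$.
\item[(M2)] For every pp-formula $\varphi$, if $\varphi(\ab u,v)$ holds in $\rs U$ and $(v,v')\in\vartheta(\varphi)^U$, then $\varphi(\ab u,v')$ holds in $\rs U$.
\end{itemize}
\end{de}

Products of models are models. By (M1), each $\theta^U$ is an equivalence relation, $0^U$ is equality, $1^U=U^2$, the map $\theta\mapsto\theta^U$ preserves meets, and constant tuples satisfy all pp-formulas. By (M1) and (M2), each nonempty set $\{v\mid\varphi(\ab u,v)\}$ is a class of $\vartheta(\varphi)^U$. For $u,v\in U$, let $\cg(u,v)$ be the least $\theta\in\LL$ with $(u,v)\in\theta^U$.

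\begin{lem}\label{lem:ext}
Let $\rs U$ be a model.
\begin{enumerate}
\item A pp-formula $\chi(x,y)$ defines in $\rs U$ the relation $\theta^U$, where $\theta$ is the congruence generated by the relation that $\chi$ defines in $\rs A$. In particular, $\gamma^U\circ\delta^U=(\gamma\vee\delta)^U$.
\item Every partial map from a structure $\rs X$ to $\rs U$ that preserves pp-formulas extends to a homomorphism.
\end{enumerate}
\end{lem}

\emph{Proof:} (1) Since $\chi$ is reflexive, $\theta=\vartheta(\chi)$, and $\{v\mid\chi(u,v)\}$ is the $\theta^U$-class of $u$.

(2) By Zorn's Lemma, it suffices to extend such a map $f$ to one more point $x$. Consider the sets $\{v\mid\varphi(f(\ab x),v)\}$, where $\ab x$ is a tuple from the domain of $f$ and $\varphi(\ab x,x)$ holds in $\rs X$. They are nonempty classes of relations $\theta^U$, and they are closed under finite intersections. Since $\LL$ has finite height, there is a smallest one. We choose $f(x)$ in it. \qed

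For a structure $\rs U$, we let $\ab U$ be the algebra of all its polymorphisms. If $\rs U$ is a model, these include the constants.

\begin{pro}\label{pro:alg}
Let $\rs U$ be a model.
\begin{enumerate}
\item $\ab U$ has a Mal'cev term $m$, and $\Delta^U_{\gamma,\delta}=R(\gamma^U,\delta^U,[\gamma,\delta]^U)$.
\item If $(u',v')\in\cg(u,v)^U$, some endomorphism of $\rs U$ maps $(u,v)$ to $(u',v')$.
\item If $(c,c')\in[\cg(u,v),\cg(u',v')]^U$, some polymorphism is a witness for $(u,v,u',v';c,c')$.
\item The map $\theta\mapsto\theta^U$ is a lattice homomorphism from $\LL$ onto $\Con(\ab U)$ with $[\gamma^U,\delta^U]\le[\gamma,\delta]^U$. If it is injective, it preserves commutators.
\end{enumerate}
\end{pro}

\emph{Proof:} (1) We first show that in $\rs U$,
\begin{equation}\label{eq:par}
\varphi(\ab u,\ab v),\ \varphi(\ab u,\ab v'),\ \varphi(\ab u',\ab v)\ \text{ imply }\ \varphi(\ab u',\ab v').
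\end{equation}
We use induction on the length of $\ab v$; length $0$ is trivial. Suppose that $(\ab u,\ab v,w)$, $(\ab u,\ab v',w')$ and $(\ab u',\ab v,w)$ satisfy $\varphi$. Quantifying the last variable and using the induction hypothesis, we find $w''$ such that $(\ab u',\ab v',w'')$ satisfies $\varphi$. By (M2) it suffices to show $(w',w'')\in\vartheta(\varphi)^U$, and by (M1) we may check this for four such tuples in $\rs A$. Let $\lambda$ and $\mu$ be the kernels of the projections of $\ab P$ onto the first and the second block of coordinates, and let $\nu:=\vartheta(\varphi)_n\ge\lambda\wedge\mu$. The second and the fourth tuple are related by
\[
\mu\wedge(\lambda\vee(\mu\wedge\nu))=(\mu\wedge\lambda)\vee(\mu\wedge\nu)\le\nu .
\]
This proves \eqref{eq:par}.

By \eqref{eq:par}, the partial map $\rs U^3\to\rs U$ that sends $(x,x,y)$ and $(y,x,x)$ to $y$ preserves pp-formulas. Lemma~\ref{lem:ext} extends it to a polymorphism $m$. For $y\,\gamma^U x\,\delta^U z$, applying $m$ to $(x,y,x,y)$, $(x,x,x,x)$, $(x,x,z,z)$ gives $(x,y,z,m(y,x,z))\in\Delta^U_{\gamma,\delta}$. The description of $\Delta^U_{\gamma,\delta}$ now follows from $\vartheta(\Delta_{\gamma,\delta})=[\gamma,\delta]$.

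(2) By Lemma~\ref{lem:ext}(1), the partial map $u\mapsto u'$, $v\mapsto v'$ preserves pp-formulas.

(3) Let $\gamma:=\cg(u,v)$ and $\delta:=\cg(u',v')$. By Lemma~\ref{lem:ext}(2), we must show that $\varphi(u,v,u,v)$ and $\varphi(u',u',v',v')$ imply $\varphi(c,c,c,c')$. By Lemma~\ref{lem:ext}(1), the pairs $(x,y)$ with $(x,y,x,y)\in P$ generate a congruence of $\ab A$ above $\gamma$. Comparing these tuples with $\hat x$, we get $\lambda\vee0_4\ge\gamma_4$ for $\lambda:=0_1\wedge0_3$. In the same way, $\mu\vee0_4\ge\delta_4$ for $\mu:=0_1\wedge0_2$. Hence
\[
\vartheta(\varphi)_4=(\lambda\wedge\mu)\vee0_4\ge[\lambda,\mu]\vee0_4\ge[\gamma_4,\delta_4]\vee0_4=[\gamma,\delta]_4 .
\]
Now (M2), applied to $\varphi(c,c,c,c)$, yields $\varphi(c,c,c,c')$.

(4) The map is a lattice homomorphism by Lemma~\ref{lem:ext}(1). By (2), $\Cg(u,v)=\cg(u,v)^U$; since $\LL$ has finite height, the map is onto. The inequality follows from (1) and Lemma~\ref{lem:malcev}(5). If the map is injective, every element of $\LL$ is a join of elements $\cg(u,v)$. The converse inequality then follows from (3), Lemma~\ref{lem:malcev}(6) and join distributivity. \qed

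\section{Local models}\label{sec:local}

A prime interval $\Int\alpha\beta$ of $\LL$ is \emph{visible} in $\rs U$ if $\alpha^U\ne\beta^U$. We show that each prime interval is visible in some model.

\subsection{Nonabelian intervals}

The functions in the next proof are of the kind used in \cite[Lemma~6.2]{Ai18}.

\begin{lem}\label{lem:nonab}
Every nonabelian prime interval $\Int\alpha\beta$ is visible in a two element model on which all operations are polymorphisms.
\end{lem}

\emph{Proof:} Let $\eta:=(\alpha:\beta)$, and let $\rho$ be minimal with $\rho\le\beta$ and $\rho\not\le\alpha$. Then $\rho$ has a unique subcover $\rho^-$, and $\Int{\rho^-}{\rho}\nearrow\Int\alpha\beta$. By Lemma~\ref{lem:cm}(3), $[\rho,\rho]=\rho$ and $\rho\not\le\eta$, and every $\theta\not\le\eta$ satisfies $\rho=[\theta,\rho]\le\theta$.

It follows that every operation $f$ on $A$ that maps $\eta$-related tuples to the same element and has its range in one $\rho$-class is a polymorphism of $\rs A$. Indeed, $f$ preserves all $\theta\in\LL$. If $\gamma\le\eta$ or $\delta\le\eta$, it therefore maps $\Delta_{\gamma,\delta}$ to quadruples $(x,x,z,z)$ with $x\,\delta\,z$ or $(x,y,x,y)$ with $x\,\gamma\,y$. Otherwise $\rho\le[\gamma,\delta]$, and all quadruples from the range of $f$ lie in $\Delta_{\gamma,\delta}$.

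Choose $(a,b)\in\rho\setminus\eta$, and let $\rs U$ be the substructure on $\{a,b\}$. The map $r$ sending $a/\eta$ to $a$ and everything else to $b$ is a retraction onto $\rs U$. Hence a tuple from $U$ satisfies the same pp-formulas in $\rs U$ as in $\rs A$, which gives (M1). Composing with $r$, we see that all operations on $U$ are polymorphisms. Since $\alpha\le\eta$ and $\rho\le\beta$, the interval is visible.

Condition (M2) is trivial if $\vartheta(\varphi)\le\eta$. Otherwise there are $g,h\in P$ that agree in the first $n-1$ coordinates and have $(g_n,h_n)\notin\eta$. Let $f(x,y,z)$ be $r(z)$ if $x\,\eta\,y$, and the other element of $U$ if not. Applying $f$ to $g$, $h$ and $(\ab u,v)$ changes exactly the last entry of $(\ab u,v)$. \qed

\subsection{Abelian intervals}

We fix an abelian prime interval $\Int\alpha\beta$ and put $\kappa:=(\alpha:\beta)\ge\beta$. A \emph{probe} is a structure $\rs X$ with a distinguished pair $(a,b)\in\beta^X$ that satisfies no pp-formula which defines a subset of $\alpha$ in $\rs A$. For example, $\rs A$ with any pair in $\beta\setminus\alpha$ is a probe. Homomorphisms of probes are required to preserve the distinguished pair.

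Probes form a first order axiomatizable class that is closed under direct limits. Hence there is a probe $(\rs U,a,b)$ such that every homomorphism from it to a probe reflects pp-formulas \cite{BP07}. To construct it, start with any probe and run through all pp-formulas $\varphi(\ab u)$ with parameters in it. Pass along a homomorphism to a probe in which $\varphi(\ab u)$ holds whenever this is possible, take direct limits at limit stages, and repeat the whole process $\omega$ times. We call $\rs U$ a \emph{local model} for $\Int\alpha\beta$; Proposition~\ref{pro:local} will justify the name. As $(a,b)\in\beta^U\setminus\alpha^U$, the interval is visible in $\rs U$.

\begin{lem}\label{lem:pec}
The structure $\rs U$ has the following properties.
\begin{enumerate}
\item If the pp-formula $\varphi(\ab u)$ fails in $\rs U$, there is a pp-formula $\psi$ such that $\psi(\ab u,a,b)$ holds in $\rs U$, and $\varphi(\ab x)\wedge\psi(\ab x,y,z)$ implies $y\,\alpha\,z$ in $\rs A$.
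\item $\rs U$ satisfies \textup{(M1)}.
\item Every endomorphism $f$ of $\rs U$ with $(f(a),f(b))\notin\alpha^U$ reflects pp-formulas. In particular, it is injective.
\end{enumerate}
\end{lem}

\emph{Proof:} (1) The axioms for probes, the atomic facts of $\rs U$, and $\varphi(\ab u)$ are jointly inconsistent. By compactness, there is a pp-formula $\psi(\ab x,y,z)$ true of $(\ab u,a,b)$ such that no distinguished pair of a probe satisfies $\exists\ab x\,(\varphi\wedge\psi)$. We add the conjunct $y\,\beta\,z$ to $\psi$. The claim follows since $\rs A$ with any pair in $\beta\setminus\alpha$ is a probe.

(2) Suppose that $\varphi'$ implies $\varphi$ in $\rs A$, and that $\ab u$ satisfies $\varphi'$ but not $\varphi$. With $\psi$ from (1), the formula $\exists\ab x\,(\varphi'\wedge\psi)$ holds for $(a,b)$ and defines a subset of $\alpha$ in $\rs A$. This is impossible in a probe.

(3) By (2), $(\rs U,f(a),f(b))$ is a probe. \qed

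The next lemma is the step that lets us pass from congruence modular varieties to Mal'cev algebras.

\begin{lem}\label{lem:layer}
Let $\theta\prec\theta'$ in $\LL$, and let $(u,v)\in\theta'^U\setminus\theta^U$. Then $\Int{\theta}{\theta'}$ is abelian, its centralizer is $\kappa$, and $(u,a)\in\kappa^U$.
\end{lem}

\emph{Proof:} Lemma~\ref{lem:pec}(1) yields a pp-formula true of $(u,v,a,b)$ that defines a subalgebra $\ab P\le\ab A^4$ in which $g_1\,\theta\,g_2$ implies $g_3\,\alpha\,g_4$. Adding conjuncts, we may assume $g_1\,\theta'g_2$ and $g_3\,\beta\,g_4$ for all $g\in P$. Let
\[
K:=\{g\in P\mid g_3\,\alpha\,g_4\}.
\]
This set contains the constant tuples. Since $\rs U$ is a probe, there is $e\in P\setminus K$. Let $\xi$ be the largest congruence of $\ab P$ for which $K$ is a union of classes. Thus $g\,\xi\,h$ means that $f(g)\in K\Leftrightarrow f(h)\in K$ for all unary polynomials $f$ of $\ab P$.

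\emph{Step 1: $\kappa_3$ is the only cover of $\xi$, and $\Int{\xi}{\kappa_3}$ is abelian with centralizer $\kappa_3$.}
The pair $(e,\widehat{e_3})$ lies in $\alpha_3$, but neither in $\alpha_4$ nor in $\xi$. So $\alpha_3$ and $\alpha_4$ are distinct subcovers of $\beta_3=\beta_4$. Since $\alpha_3\wedge\alpha_4\le\xi$, the prime interval $\Int{\alpha_3\wedge\alpha_4}{\alpha_3}$ transposes up to both $\Int{\alpha_4}{\beta_4}$ and $\Int{\xi}{\xi\vee\alpha_3}$. All three intervals are therefore abelian with centralizer $\kappa_4=\kappa_3$. In particular, $\xi\vee\alpha_3\le\kappa_3$.

If $c\,\kappa\,c'$, then $\hat c\,\xi\,\hat c'$ by the term condition for $[\kappa,\beta]\le\alpha$. For $(g,h)\in\kappa_3$ we thus have $g\,\alpha_3\,\widehat{g_3}\,\xi\,\widehat{h_3}\,\alpha_3\,h$, and hence $\xi\vee\alpha_3=\kappa_3$. Another cover $\nu$ of $\xi$ would satisfy $[\nu,\kappa_3]\le\nu\wedge\kappa_3=\xi$, and hence $\nu\le\kappa_3$, which is absurd.

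\emph{Step 2: $\mu:=\theta_1\wedge\theta_2$ lies below $\xi$.}
Let $(g,h)\in\mu$ and $c\in A$. The first two entries of $d(g,h,\hat c)$ are both $\theta$-related to $c$. So this tuple lies in $K$, that is,
\begin{equation}\label{eq:d}
d(g_3,h_3,c)\equiv_\alpha d(g_4,h_4,c).
\end{equation}
If $g_3\,\alpha\,h_3$, then $g_4\,\beta\,h_4$, and \eqref{eq:d} with $c=h_4$ gives $h_4\equiv_\alpha d(g_4,h_4,h_4)\equiv_\alpha g_4$. Hence $[\mu,\alpha_3]\le\mu\wedge\alpha_3\le\alpha_3\wedge\alpha_4$, and therefore $\mu\le\kappa_3$.

Now let $(g,h)\in\mu$ with $h\in K$. Then \eqref{eq:d} with $c=g_3$ gives $d(g_3,h_3,g_3)\equiv_\alpha d(g_4,h_3,g_3)$. Since $h_3\,\kappa\,g_3$, the term condition allows us to replace $h_3$ with $g_3$. We obtain $g_3\equiv_\alpha d(g_4,g_3,g_3)\equiv_\alpha g_4$, so $g\in K$. This proves $\mu\le\xi$.

\emph{Step 3.} The pair $(e,\widehat{e_1})$ shows $\theta_1\not\le\xi$. Hence $\theta_1\ne\mu$, and $\theta_1,\theta_2$ are distinct subcovers of $\theta'_1=\theta'_2$. The prime interval $\Int{\mu}{\theta_1}$ transposes up to both $\Int{\theta_2}{\theta'_2}$ and $\Int{\xi}{\xi\vee\theta_1}$. By Step~1, $\xi\vee\theta_1=\kappa_3$, the interval $\Int\theta{\theta'}$ is abelian, and $(\theta:\theta')_2=\kappa_3$. Restricting the last equation to constant tuples gives $(\theta:\theta')=\kappa$. Finally, $(g,\widehat{g_1})\in\theta_1\le\kappa_3$ shows $g_1\,\kappa\,g_3$ for all $g\in P$. By (M1), $(u,a)\in\kappa^U$. \qed

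\begin{pro}\label{pro:local}
$\rs U$ is a model, and $\ab U$ is nilpotent.
\end{pro}

\emph{Proof:} To prove (M2), let $\varphi$ define $\ab P\le\ab A^n$, and let $\theta\prec\theta'\le\vartheta(\varphi)$ be an abelian prime interval. Put $\lambda:=0_1\wedge\dots\wedge0_{n-1}\wedge\theta'_n$. Modularity gives $\lambda\vee0_n=\theta'_n$, and so $\lambda\vee\theta_n=\theta'_n$. Since $[\lambda,\lambda]\le\theta_n$, the relations $g\,\lambda\,h\,\theta_n\,k$ imply $g\,\theta_n\,d(g,h,k)\,\lambda\,k$. So $\lambda$ and $\theta_n$ permute, and $\theta'_n=\lambda\circ\theta_n$. Applying this to the tuples $(\ab x,y)$ and $\widehat{y'}$, we see that
\begin{equation}\label{eq:down}
\varphi(\ab x,y)\wedge y\,\theta'y'\ \Longrightarrow\ \exists y''\,\bigl(\varphi(\ab x,y'')\wedge y''\theta\,y'\bigr)
\end{equation}
is valid in $\rs A$, and hence in $\rs U$. By Lemma~\ref{lem:layer}, a nonabelian interval $\Int\theta{\theta'}$ is not visible, so \eqref{eq:down} holds in $\rs U$ for these intervals too. Using \eqref{eq:down} along a maximal chain from $\vartheta(\varphi)$ down to $0$, we obtain (M2).

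For each $u\ne a$, some prime interval of a maximal chain of $\LL$ has $(u,a)\in\theta'^U\setminus\theta^U$. Thus $\kappa^U=U^2$ by Lemma~\ref{lem:layer}. For every visible $\theta\prec\theta'$, we get $[1^U,\theta'^U]\le[\kappa,\theta']^U\le\theta^U$. So the image of a maximal chain of $\LL$ is a central series of $\ab U$. \qed

\begin{thm}\label{thm:height}
Let $\ab A\in D$ have a congruence lattice of finite height. Then there is an expanded loop $\ab B$ such that $\Con(\ab A)$ and $\Con(\ab B)$ are isomorphic as lattices with commutator.
\end{thm}

\emph{Proof:} Fix a maximal chain of $\LL$. For each of its prime intervals, take the model from Lemma~\ref{lem:nonab} or a local model, and let $\rs B$ be their product. Every prime interval of $\LL$ is projective to one in the chain, and hence visible in $\rs B$. So $\theta\mapsto\theta^B$ is injective, and Proposition~\ref{pro:alg}(4) applies. Each factor has loop operations among its polymorphisms, by Lemma~\ref{lem:nonab} or Lemma~\ref{lem:malcev}(4). Hence so does $\rs B$. \qed

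The hypothesis on the height cannot be dropped: some lattices have congruence lattices that no algebra with permuting congruences has \cite{RTW07}.

\section{The size of local models}\label{sec:size}

Let $(\rs U,a,b)$ be a local model for $\Int\alpha\beta$, and let $k$ be the height of $\Con(\ab U)$. We put $o:=a$ and let $N$ be the set of endomorphisms of $\rs U$ that fix $o$. For $\zeta\prec\zeta'$ in $\Con(\ab U)$, we call the abelian group $(o/\zeta')/\zeta$ a \emph{layer}. The set $N$ acts on each layer $T$ by endomorphisms, and $Ns=T$ for all nonzero $s\in T$ by Lemma~\ref{lem:malcev}(1). Multiplication by a prime is therefore zero or bijective on $T$, so $T$ is a vector space over $\Q$ or over some $\mathbb F_p$. Let $S$ be the layer of $\alpha^U\prec\beta^U$, and let $\bar b\ne0$ be the class of $b$ in $S$.

\begin{lem}\label{lem:size}
All layers are isomorphic to $S$, and $|U|=|S|^k$. If $\Con(\ab U)$ is not a chain, then $|S|\le|\LL|$.
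\end{lem}

\emph{Proof:} Let $s$ be a nonzero element of a layer $T$. By Lemma~\ref{lem:pec}(3), $f(s)=0$ implies $f(\bar b)=0$ for $f\in N$. For $f,g\in N$, the map $m(f,g,o)\in N$ acts as $f-g$ on all layers. Hence $f(s)\mapsto f(\bar b)$ is a well defined group homomorphism from $T$ onto $S$. Its kernel is proper and $N$-invariant, and thus zero. So $T\cong S$, and $f(s)=0$ if and only if $f(\bar b)=0$. The translations $x\mapsto m(x,o,u)$ are polynomial permutations with polynomial inverses. Hence for $\zeta\prec\zeta'$, each $\zeta'$-class consists of $|S|$ many $\zeta$-classes, and $|U|=|S|^k$.

If $\Con(\ab U)$ is not a chain, some $\zeta$ has two distinct covers $\zeta'$ and $\zeta''$. The corresponding layers $T'$ and $T''$ are subgroups of the abelian group $(o/(\zeta'\vee\zeta''))/\zeta$, and $T'\cap T''=0$. Fix a nonzero $s'\in T'$. For each $s''\in T''$, the set $N(s'+s'')$ is the class of $o$ for a congruence of $\ab U/\zeta$, and hence a subgroup. It meets $T''$ trivially because $f(s')=0$ implies $f(s'')=0$. Thus distinct elements $s''$ give distinct congruences, and $|S|\le|\Con(\ab U)|\le|\LL|$. \qed

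If $\Con(\ab U)$ is a chain, the size of the lattice gives no bound on $|S|$. In this case we construct new endomorphisms from a group operation. Nilpotent algebras are also expanded with group operations in \cite{Ai19}; here the group must respect all commutators.

\begin{lem}\label{lem:chain}
Assume that $\Con(\ab U)$ is a chain $\zeta_0\prec\dots\prec\zeta_k$, and let $G_i:=o/\zeta_i$. Then there is an abelian group operation $+$ on $U$ with zero element $o$ and the following properties.
\begin{itemize}
\item[(a)] Each $G_i$ is a subgroup whose cosets are the $\zeta_i$-classes.
\item[(b)] If $x\,\zeta_i\,y\,\zeta_{i'}\,z$, then $m(x,y,z)\equiv x-y+z$ modulo $[\zeta_i,\zeta_{i'}]$.
\item[(c)] If $S$ is a vector space over $\Q$, so is each $G_i$. If $S$ is a vector space over $\mathbb F_p$ with a basis indexed by $\Lambda$, there are numbers $0\le\pi(i)<i$ and elements $e_{i,\lambda}$ such that each $G_j$ is presented, as an abelian group, by the generators $e_{i,\lambda}$ $(1\le i\le j,\ \lambda\in\Lambda)$ and the relations $pe_{i,\lambda}=e_{\pi(i),\lambda}$. Here $e_{0,\lambda}:=o$.
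\end{itemize}
\end{lem}

\emph{Proof:} We define $+$ on $G_j$ by induction on $j$ so that (a)--(c) hold inside $G_j$ for indices at most $j$. The case $j=0$ is trivial. For the induction step, let $\zeta_t:=[\zeta_{j+1},\zeta_{j+1}]$, so that $t\le j$, and let $H$ be the abelian group $G_{j+1}/\zeta_t$. By (b), $H_0:=G_j/G_t$ is a subgroup of $H$, and $H/H_0$ is a layer.

We first construct an abelian group $G'\supseteq G_j$ as in (c) and a surjective homomorphism $h:G'\to H$ with kernel $G_t$ that extends the quotient map $G_j\to H_0$. If $S$ is a vector space over $\Q$, then $H_0$ is divisible. So $H=H_0\oplus S'$ with $S'\cong S$, and we take $G':=G_j\oplus S'$.

Now let $S$ have exponent $p$. By Lemma~\ref{lem:malcev}(1), the $N$-invariant subgroups of $H$ are the images of $G_t,\dots,G_{j+1}$. If $pH=0$, we put $\pi:=0$ and choose elements $h_\lambda\in H$ that form a basis modulo $H_0$. Otherwise $pH=G_\pi/G_t$ with $t<\pi\le j$. Multiplication by $p$ then induces a surjection from $H$ onto the layer $G_\pi/G_{\pi-1}$ that commutes with $N$. Its kernel is a maximal proper invariant subgroup, and hence equals $H_0$. So if we choose $h_\lambda$ with $ph_\lambda=e_{\pi,\lambda}+G_t$, these elements again form a basis modulo $H_0$. In both cases we put $\pi(j+1):=\pi$, adjoin generators $e_{j+1,\lambda}$ with $pe_{j+1,\lambda}=e_{\pi,\lambda}$ to $G_j$, and define $h(e_{j+1,\lambda}):=h_\lambda$. This $h$ induces an isomorphism $G'/G_j\to H/H_0$, so it is onto and has kernel $G_t$.

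Next, choose representatives $g$ for the cosets of $G_j$ in $G'$, with $0$ representing $G_j$. Choose $u_g\in G_{j+1}$ in the $\zeta_t$-class $h(g)$, with $u_0=o$. The map
\[
g+x\ \mapsto\ m(x,o,u_g)\qquad(x\in G_j)
\]
is a bijection $G'\to G_{j+1}$ that fixes $G_j$, and we use it to identify the two sets. Then (c) holds by construction, and (a) holds because translations and their inverses preserve congruences. Moreover, $h$ becomes the quotient map modulo $\zeta_t$, which proves (b) for $i=i'=j+1$.

In the remaining cases of (b), write $x=g+x_0$, $y=g'+y_0$ and $z=g''+z_0$. Since $i\le j$ or $i'\le j$, we have $g=g'$ or $g'=g''$. Thus $g^*:=g-g'+g''$ is one of the representatives, and $m(u_g,u_{g'},u_{g''})=u_{g^*}$. We also have $u_g\,\zeta_i\,u_{g'}\,\zeta_{i'}\,u_{g''}$ and $x_0\,\zeta_i\,y_0\,\zeta_{i'}\,z_0$. Lemma~\ref{lem:malcev}(2) and the induction hypothesis give
\[
m(x,y,z)\equiv m(m(x_0,y_0,z_0),o,u_{g^*})\equiv m(x_0-y_0+z_0,o,u_{g^*})=x-y+z
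\]
modulo $[\zeta_i,\zeta_{i'}]$. \qed

For an abelian group $G$ and $\rho\in\LL$, we define a structure $G_\rho$ on $G$. The relation $\theta^G$ is $G^2$ if $\rho\le\theta$, and equality otherwise. The relation $\Delta^G_{\gamma,\delta}$ is $R(\gamma^G,\delta^G,[\gamma,\delta]^G)$, formed with $m(x,y,z)=x-y+z$.

\begin{pro}\label{pro:finQ}
If $\LL$ is finite, then every local model is finite of prime power order or isomorphic to $\Q_\rho$ for some $\rho\in\LL$.
\end{pro}

\emph{Proof:} By Lemma~\ref{lem:size}, we may assume that $\Con(\ab U)$ is a chain. By Lemma~\ref{lem:chain}(b) and Proposition~\ref{pro:alg}(1),(4), we may replace $m(y,x,z)$ with $y-x+z$ in the description of $\Delta^U_{\gamma,\delta}$. Hence every group endomorphism of $(U,+)$ that preserves all $G_i$ is an endomorphism of $\rs U$. Let $\alpha^U=\zeta_{i-1}$, so that $b\in G_i\setminus G_{i-1}$.

If $S$ has exponent $p$, then $U$ is the direct sum of the finite $p$-groups $U_\lambda$ generated by $e_{1,\lambda},\dots,e_{k,\lambda}$. The projections onto these summands preserve all $G_j$. One of them maps $b$ outside $G_{i-1}$, and is therefore injective by Lemma~\ref{lem:pec}(3). So $U$ is a finite $p$-group.

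Otherwise, take a linear projection of $U$ onto $\Q b$ that annihilates $G_{i-1}$. It preserves all $G_j$ and fixes $b$, and so it is injective. Hence $U=\Q b$ and $k=1$. Thus $\rs U\cong\Q_\rho$, where $\rho$ is the least element with $\rho^U=U^2$. \qed

\section{Removing characteristic zero}\label{sec:zero}

Let $\LL$ be finite. By Proposition~\ref{pro:finQ}, the model in the proof of Theorem~\ref{thm:height} has the form
\[
\rs B_0=\rs F\times\Q_{\rho_1}\times\dots\times\Q_{\rho_r},
\]
where $\rs F$ is a finite model. For a prime $\ell$, let $\rs B_\ell$ be obtained by replacing each $\Q_\rho$ with $(\Z_\ell)_\rho$. This structure need not be a model. We regard $C:=F\times\{0,1\}^r$ as a subset of both $B_0$ and $B_\ell$.

\begin{lem}\label{lem:red}
Let $f$ be an $n$-ary polymorphism of $\rs B_0$. For all sufficiently large primes $\ell$, there is a polymorphism of $\rs B_\ell$ that agrees on $C^n$ with the reduction of $f$ modulo $\ell$.
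\end{lem}

\emph{Proof:} We treat the components of $f$ separately and change the factors of the domain one at a time. In each step, $\rs Y$ denotes the product of the other factors.

\emph{The component in $\rs F$.} Let $g:\Q_\rho\times\rs Y\to\rs F$ be a homomorphism. For fixed $y$, the map $g(.,y)$ has its range in one $\rho^F$-class and preserves $\Delta_{\rho,\rho}$. It therefore induces a group homomorphism from $\Q$ to the finite group $(g(0,y)/\rho^F)/[\rho,\rho]^F$. This homomorphism is trivial, so
\begin{equation}\label{eq:triv}
g(x,y)\equiv g(0,y)\quad\text{modulo }[\rho,\rho]^F .
\end{equation}
Define $\chi:\Z_\ell\to\Q$ by $\chi(0)=0$ and $\chi(x)=1$ for $x\neq0$, and put $g'(x,y):=g(\chi(x),y)$. The map $\chi$ preserves all $\theta$. It also preserves $\Delta_{\gamma,\delta}$ unless $\rho\le\gamma\wedge\delta$, since this relation then contains only quadruples $(x,x,z,z)$ or $(x,z,x,z)$. So $g'$ preserves these relations. If $\rho\le\gamma\wedge\delta$, then \eqref{eq:triv} gives $g'(x,y)\equiv g(0,y)$ modulo $[\gamma,\delta]^F$. By Proposition~\ref{pro:alg}(1), membership in $\Delta^F_{\gamma,\delta}$ depends only on the classes modulo $[\gamma,\delta]^F$, so $g'$ preserves $\Delta_{\gamma,\delta}$ in this case too. Thus $g':(\Z_\ell)_\rho\times\rs Y\to\rs F$ is a homomorphism that agrees with $g$ for $x\in\{0,1\}$.

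\emph{A component in $\Q_\sigma$.} We restrict it to the finite substructure $C^n$ and reduce modulo a prime $\ell$ that divides no denominator. This gives a homomorphism into $(\Z_\ell)_\sigma$. Let $\{0,1\}_\rho$ denote the substructure of $\Q_\rho$ on $\{0,1\}$. It remains to show that every homomorphism $g:\{0,1\}_\rho\times\rs Y\to(\Z_\ell)_\sigma$ extends to $(\Z_\ell)_\rho\times\rs Y$. We put
\[
e(y):=g(1,y)-g(0,y),\qquad g'(x,y):=g(0,y)+x\,e(y).
\]
If $\sigma\not\le\theta$, then $g(0,.)$ and $e$ are constant on $\theta$-classes, and $e=0$ if in addition $\rho\le\theta$. Hence $g'$ preserves all $\theta$.

Now let $\sigma\not\le[\gamma,\delta]$, and let $((x_i,y_i))_{i=1}^4$ lie in $\Delta_{\gamma,\delta}$. We have to show that the sum of the $g'(x_i,y_i)$ with signs $+,-,-,+$ vanishes. The corresponding sums of the $g(0,y_i)$ and of the $e(y_i)$ vanish, so we need $\sum\pm x_ie(y_i)=0$. If $\rho\le\delta$ and $y\,\gamma\,y'$, then applying $g$ to $((0,y),(0,y'),(1,y),(1,y'))\in\Delta_{\gamma,\delta}$ gives $e(y)=e(y')$. Likewise, if $\rho\le\gamma$, then $e$ is constant on $\delta$-classes. There are three cases.
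\begin{itemize}
\item If $\rho$ is below neither $\gamma$ nor $\delta$, all $x_i$ are equal.
\item If $\rho$ is below exactly one of them, say $\delta$, then $x_1=x_2$, $x_3=x_4$, $e(y_1)=e(y_2)$ and $e(y_3)=e(y_4)$.
\item If $\rho$ is below both, all $e(y_i)$ are equal. Then $\sum\pm x_i=0$ if $\rho\not\le[\gamma,\delta]$, and $e=0$ if $\rho\le[\gamma,\delta]$.
\end{itemize}
In each case the sum vanishes. \qed

\begin{pro}\label{pro:ell}
For all sufficiently large primes $\ell$, there is an expanded loop $\ab B$ of finite type on $B_\ell$ that realizes the commutator operation of $\ab A$.
\end{pro}

\emph{Proof:} For all $u,v,u',v'\in C$ with $(u',v')\in\cg(u,v)^{B_0}$, we choose an endomorphism of $\rs B_0$ as in Proposition~\ref{pro:alg}(2). For all $u,v,u',v',c,c'\in C$ with $(c,c')\in[\cg(u,v),\cg(u',v')]^{B_0}$, we choose a witness as in Proposition~\ref{pro:alg}(3). These are finitely many operations, so for large $\ell$, Lemma~\ref{lem:red} transfers all of them to $\rs B_\ell$. The operations of $\ab B$ are these polymorphisms, the componentwise loop and Mal'cev operations, and the binary operations that take one of the $r+1$ components from the second argument and the others from the first. All of them are polymorphisms of $\rs B_\ell$.

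The map $\theta\mapsto\theta^{B_\ell}$ is a lattice homomorphism into $\Con(\ab B)$. It is injective because $\theta\mapsto\theta^{B_0}$ is. The operations listed last force every congruence of $\ab B$ to be a product of equivalence relations on the factors, and on a factor $\Z_\ell$ such a relation is trivial or total. Hence every congruence is generated by its restriction to $C$. The transferred endomorphisms now show $\Cg_{\ab B}(u,v)=\cg(u,v)^{B_\ell}$ for $u,v\in C$. So our map is onto, and every element of $\LL$ is a join of elements $\cg(u,v)$ with $u,v\in C$.

Lemma~\ref{lem:malcev}(5) gives $[\gamma^{B_\ell},\delta^{B_\ell}]\le[\gamma,\delta]^{B_\ell}$. For $\gamma=\cg(u,v)$ and $\delta=\cg(u',v')$ with $u,v,u',v'\in C$, the transferred witnesses show that the left side contains the restriction of the right side to $C$. So equality holds for these $\gamma,\delta$, and by join distributivity for all. \qed

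\section{Proofs of the theorems stated in Section~\ref{sec:intro}}\label{sec:proofs}

\emph{Proof of Theorem~\ref{thm:fin}:} We take $\ab B$ from Proposition~\ref{pro:ell}. Its loop reduct is a product of groups of prime order and of the loops on the finite local models. The latter are nilpotent by Proposition~\ref{pro:local} and have prime power order by Proposition~\ref{pro:finQ}. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:dec}:} It suffices to decide, for each operation $*$ on $\LL$ that is symmetric, distributes over joins and lies below the meet, whether it is realized in $D$. We use the classical method of running two searches in parallel \cite{Mc43}. The first search enumerates the finite expanded loops of finite type and computes their congruence lattices and commutators. By Theorem~\ref{thm:fin}, it finds a realization if there is one in $D$.

For the second search, consider first order structures with two sorts $B$ and $I$, a ternary operation $m$ on $B$, binary relations $E_\theta$ $(\theta\in\LL)$ on $B$, and a function $I\times B^2\to B$, viewed as a family $(t_i)_{i\in I}$ of binary operations. We can compute a sentence $\Phi$ that expresses the following.
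\begin{itemize}
\item[(i)] $m$ is a Mal'cev operation. The $E_\theta$ are distinct equivalence relations, $E_0$ is equality, $E_1=B^2$, $E_{\gamma\wedge\delta}=E_\gamma\cap E_\delta$, and $E_{\gamma\vee\delta}=E_\gamma\circ E_\delta$.
\item[(ii)] $m$ and all $t_i$ preserve all $E_\theta$ and all $R(E_\gamma,E_\delta,E_{\gamma*\delta})$.
\item[(iii)] If $\gamma$ is least with $(u,v)\in E_\gamma$, and $(u',v')\in E_\gamma$, then there is $i$ with $t_i(u,u)=u'$ and $t_i(v,v)=v'$.
\item[(iv)] If $\gamma$ and $\delta$ are least with $(u,v)\in E_\gamma$ and $(u',v')\in E_\delta$, and $(c,c')\in E_{\gamma*\delta}$, then some $t_i$ is a witness for $(u,v,u',v';c,c')$.
\end{itemize}
If $\Phi$ is satisfied, then by (i)--(iii) the congruences of the Mal'cev algebra $(B,m,(t_i)_{i\in I})$ are exactly the $E_\theta$. By (ii), (iv), Lemma~\ref{lem:malcev}(5),(6) and join distributivity, this algebra realizes $*$. Conversely, suppose that $\ab A\in D$ realizes $*$. By Proposition~\ref{pro:alg}, the model from Theorem~\ref{thm:height} satisfies $\Phi$ if we let $I$ be its set of binary polymorphisms.

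Hence $*$ is not realized in $D$ if and only if $\Phi$ is unsatisfiable. The second search looks for a refutation of $\Phi$. By the completeness theorem, exactly one of the two searches terminates.

Finally, $\LL\in L(D)$ if and only if the resulting list is nonempty, and $\LL$ forces abelianity if and only if the list contains no operation with $1*1\ne0$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:bound}:} Let $\ab A\in D$ have congruence lattice $\LL$, and let $\ab A^c$ be its expansion by all congruence preserving operations. Then $\ab A^c\in D$ has the same congruences as $\ab A$, and by the term condition its commutators are at least as large. We apply Sections~\ref{sec:models} to~\ref{sec:size} to $\ab A^c$.

Let $\rs U$ be a local model for an abelian prime interval $\Int\alpha\beta$ of $\ab A^c$. Suppose that $\Con(\ab U)$ is a chain. Let $\eta$ be the largest element of $\LL$ with $\eta^U\le\alpha^U$, and $\rho$ the least one with $\rho^U\ge\beta^U$. Then $\alpha\le\eta$, $\rho\le\beta$, $\rho\not\le\eta$, and every $\theta\in\LL$ satisfies $\theta\le\eta$ or $\theta\ge\rho$. Choose $(u,v)\in\rho\setminus\eta$. As in \cite[Lemma~6.2]{Ai18}, let $t(x,y):=v$ if $x,y\in v/\eta$, and $t(x,y):=u$ otherwise. This operation preserves all congruences, and the term condition yields $(u,v)\in[\rho,\rho]_{\ab A^c}\le\alpha\le\eta$, a contradiction.

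So $\Con(\ab U)$ is not a chain, and $|U|\le|\LL|^h$ by Lemma~\ref{lem:size}. The expanded loop $\ab B$ from Theorem~\ref{thm:height} is built from $h$ factors, each of size at most $|\LL|^h$. Hence $\ab B\in K$. Since $K\subseteq D$, this proves (1). Furthermore, $\ab B$ realizes the commutator of $\ab A^c$. Thus if $\ab B$ is abelian, nilpotent of class at most $k$, or solvable of length at most $k$, then so is $\ab A$. This proves (2). \qed

\section{Open Problems}

Our construction gives loops that need not be associative, and it controls only the binary commutator. This leaves two questions.

\begin{prb}
Is every finite lattice in $L(D)$ the congruence lattice of a finite expanded group?
\end{prb}

\begin{prb}
Can the algebra $\ab B$ in Theorem~\ref{thm:fin} be chosen so that it has the same higher commutator operations as $\ab A$?
\end{prb}

\end{document}
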